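# The exact maximum number of cliques in a graph on a surface of large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every surface of sufficiently large genus and every $n$, we determine the maximum number of cliques, and of cliques of each size, in an $n$-vertex graph embeddable in the surface. We also characterise the graphs with the most cliques. The upper bound and its equality case hold for every surface. To show that the bound is attained, we prove that sufficiently dense graphs have triangular embeddings whenever Euler's formula permits. This answers a question of Mohar and Thomassen.

## 1. Introduction

Graphs are finite and simple. Let $k_s(G)$ be the number of $s$-vertex cliques of $G$, and let $k(G)=\sum_{s\ge0}k_s(G)$. Throughout, $\Sigma$ is a closed connected surface of Euler genus $g=2-\chi(\Sigma)$. There are unique integers $\omega,\ell$ with
$$3g=\binom{\omega-3}{2}+\ell-3,\qquad 3\le \ell\le\omega-1 .$$
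Here $\omega=\lfloor(7+\sqrt{1+24g})/2\rfloor$. Except for the Klein bottle, $\omega$ is the order of the largest complete graph embeddable in $\Sigma$ [17].

### Previous results

Wood [22] showed that the maximum of $k(G)$ over planar graphs with $n\ge3$ vertices is $8n-16$. The best general bounds we know of are due to Dujmović, Fijavž, Joret, Sulanke and Wood [5]. They proved that the maximum on $\Sigma$ lies between
$$8(n-\omega)+2^\omega\qquad\text{and}\qquad 8n+\tfrac52\,2^\omega+o(2^\omega),$$
and found it exactly, by computer, for the seven surfaces with $g\le4$.

Huynh, Joret and Wood [10] bounded the individual numbers $k_s$. In particular, for large $n$ the maxima of $k_3$ and $k_4$ are $3n+\Theta(g^{3/2})$ and $n+\Theta(g^2)$.

### New results

Let $H_g=K_\omega$ if $\ell=3$. Otherwise let $H_g$ be $K_\omega$ together with one extra vertex of degree $\ell$. To *stack* a triangular face is to insert in it a vertex joined to its three corners. Call an embedding in $\Sigma$ *standard* if it arises from a triangular embedding of $H_g$ in $\Sigma$ by repeatedly stacking faces.

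**Theorem 1.** *Let $G$ be a graph with $n\ge4$ vertices embedded in any surface $\Sigma$. For every $s\ge1$,*
$$k_s(G)\le\binom{\omega}{s}+\binom{\ell}{s-1}+(n-\omega-1)\binom{3}{s-1}. \tag{1}$$
*Consequently,*
$$k(G)\le 8(n-\omega-1)+2^\omega+2^\ell. \tag{2}$$
*The following are equivalent: equality holds in (2); equality holds in (1) for all $s$; equality holds in (1) for $s=3$; the embedding is standard.*

**Theorem 2.** *There is a constant $g_0$ such that $H_g$ triangulates every surface $\Sigma$ of Euler genus $g\ge g_0$, orientable or not. For these surfaces and all $n>\omega$, the right-hand sides of (1) and (2) are therefore the exact maxima.*

For these surfaces and $n\le\omega$, the maxima are trivially attained by $K_n$.

Theorem 2 needs new embeddings. Jungerman and Ringel [11] constructed triangulations of orientable surfaces with the fewest vertices, but we need the missing edges to form a star. Sun [19] constructed embeddings of complete graphs with at most one non-triangular face, but we need that face to have no repeated vertex. We prove the following general result, in which $\ell$ is a free parameter.

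**Theorem 3.** *There is $\varepsilon>0$ with the following property. Let $G$ be an $n$-vertex graph of minimum degree at least $(1-\varepsilon)n$, let $3\le\ell\le n$, and let $\Sigma$ be a surface whose Euler genus $g$ satisfies*
$$e(G)=3n-3-\ell+3g.$$
*Then $G$ has a cellular embedding in $\Sigma$ in which one face is bounded by an $\ell$-cycle and all other faces are triangles.*

Mohar and Thomassen [14] asked whether there is $c<1$ such that every $n$-vertex graph with minimum degree at least $cn$ and $e(G)\equiv3n\pmod 6$ triangulates an orientable surface. Sun [20] obtained partial results for minimum degree $n-2$. The case $\ell=3$ of Theorem 3 answers the question affirmatively.

Section 4 applies these theorems to the conjectures of [5] and [10].

**Limitations.** We do not compute $g_0$, so the exact maximum remains undetermined for finitely many surfaces. Some exceptions to Theorem 2 are necessary. By the computations in [5], the bound (2) is attained for $\mathbb S_0,\mathbb S_1,\mathbb N_1,\mathbb N_4$, but not for $\mathbb S_2,\mathbb N_2,\mathbb N_3$.

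## 2. The upper bound

For an integer $N\ge0$, write uniquely $N=\binom{w-3}{2}+t-3$ with $3\le t\le w-1$, and put
$$f_s(n,N)=\binom ws+\binom t{s-1}+(n-w-1)\binom3{s-1}.$$
Thus (1) says that $k_s(G)\le f_s(n,3g)$. Binomial coefficients with negative lower index are zero. Pascal's identity gives
$$f_s(n,N+1)-f_s(n,N)=\binom t{s-2},$$
including when $t=w-1$. So $f_s$ is nondecreasing in $N$, and $f_3$ is strictly increasing in $N$.

### 2.1 Chordal graphs

**Lemma 4.** *Let $G$ be a 3-connected chordal graph with $n$ vertices and $3n-6+N$ edges. Then $k_s(G)\le f_s(n,N)$ for all $s\ge1$.*

*If equality holds for $s=3$, then $G$ is built from $K_w$ by adding vertices one at a time, each joined to a clique. All these cliques have size $3$, except that when $t>3$ exactly one has size $t$.*

*Proof.* Fix a maximum clique $K$, of size $m$. A non-complete chordal graph has two nonadjacent simplicial vertices, so it has one outside $K$. Deleting a simplicial vertex from a non-complete 3-connected graph preserves 3-connectivity. Hence $m\ge4$, and $G$ is built from $K$ by adding vertices joined to cliques of sizes $t_1,\dots,t_{n-m}\in[3,m-1]$. Therefore
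$$N=\binom{m-3}2+\sum_i(t_i-3),\qquad k_s(G)=\binom ms+\sum_i\binom{t_i}{s-1}. \tag{3}$$

We now modify the numerical data. If $t_i\ge t_j\ge4$ with $i\ne j$, replace these entries by $t_i+1$ and $t_j-1$. This preserves $N$ and increases the second expression in (3) by
$$\binom{t_i}{s-2}-\binom{t_j-1}{s-2}\ge0.$$
The increase is strict for $s=3$. If an entry now equals $m$, delete it and increase $m$ by one. This changes neither $n$ nor either expression in (3).

There are finitely many possible data, so the process ends, with at most one entry exceeding $3$. By uniqueness of $w$ and $t$, the second expression then equals $f_s(n,N)$. If $k_3(G)=f_3(n,N)$, no modification was made, which gives the stated structure. ∎

### 2.2 Rigid graphs

The generic 3-dimensional rigidity matroid on $E(K_n)$, $n\ge4$, has rank $3n-6$. An $n$-vertex graph is *rigid* if its edge set has this rank. Such a graph is 3-connected. The *nullity* $\nu(G)=e(G)-\operatorname{rank}E(G)$ does not decrease when vertices or edges are added.

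For a simplicial complex $\mathcal K$ on $[n]$, let $I_{\mathcal K}$ be its Stanley–Reisner ideal over $\mathbb R$. Let $\Delta(\mathcal K)$ be its symmetric algebraic shift, and let $\operatorname{gin}$ denote the reverse lexicographic generic initial ideal. We use the following known results.

* **(R1)** The graph of a simplicial triangulation of a closed connected surface is rigid (Fogelsanger [6]; see [3, Theorem 3.14]).
* **(R2)** $\Delta(\mathcal K)$ has the same number of faces of each size as $\mathcal K$. It is *shifted*: replacing a vertex of a face by a smaller vertex outside that face gives a face. Shifting preserves inclusions (Kalai [12]).
* **(R3)** A graph $G$ on $[n]$, $n\ge4$, is rigid if and only if $\{3,n\}\in\Delta(G)$ (Lee [13]; see also [2, 12]).
* **(R4)** The minimal non-faces of $\Delta(\mathcal K)$ of size $j$ are in bijection with the minimal generators of $\operatorname{gin}(I_{\mathcal K})$ of degree $j$ (Aramova, Herzog and Hibi [1]).
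* **(R5)** In characteristic zero, if $I$ is generated by quadrics and $\operatorname{gin}(I)$ has no minimal generator of degree $3$, then $I$ has a linear resolution (Green's crystallization principle [9]).
* **(R6)** The ideal generated by the non-edges of a non-complete graph has a linear resolution if and only if the graph is chordal (Fröberg [7]).

Facts (R4)–(R6) are needed only for the equality case. Nevo [16] earlier used shifting to obstruct embeddings of graphs in surfaces.

**Lemma 5.** *If $G$ is rigid, with $n\ge4$ vertices and $3n-6+N$ edges, then $k_s(G)\le f_s(n,N)$ for all $s\ge1$. If equality holds for $s=3$, then $G$ is chordal.*

*Proof.* Let $\mathcal K$ be the clique complex of $G$, and let $D$ be the graph of $\Delta(\mathcal K)$. By (R2) and (R3), $D$ is shifted, has $3n-6+N$ edges, and contains $\{3,n\}$.

Each of the vertices $1,2,3$ is therefore adjacent to all other vertices, so $D$ is 3-connected. In a shifted graph the smaller neighbours of any vertex form a clique, so $D$ is chordal. Every face of $\Delta(\mathcal K)$ is a clique of $D$. Hence (R2) and Lemma 4 give
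$$k_s(G)\le k_s(D)\le f_s(n,N).$$

If equality holds for $s=3$, every triangle of $D$ is a face of $\Delta(\mathcal K)$. So $\Delta(\mathcal K)$ has no minimal non-face of size $3$. The ideal $I_{\mathcal K}$ is generated by the non-edges of $G$. If $G$ is not complete, (R4)–(R6) show that it is chordal. Complete graphs are also chordal. ∎

### 2.3 Proof of Theorem 1

**The inequalities.** The graph $G$ is a subgraph of a simplicial triangulation $T$ of $\Sigma$. To see this, first add vertices and edges, keeping the graph simple, until the embedding is cellular. In each face, with boundary walk $x_1\dots x_r$, insert a new cycle $y_1\dots y_r$. Join each $y_i$ to $x_i$, to $x_{i+1}$, and to a new central vertex.

By (R1) and Euler's formula, $\nu(G)\le\nu(T)=3g$. Now ignore the surface and add edges to $G$, each raising the rank, until we obtain a rigid graph $\widetilde G$ on $V(G)$. It has $3n-6+\nu(G)$ edges. By Lemma 5,
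$$k_s(G)\le k_s(\widetilde G)\le f_s(n,\nu(G))\le f_s(n,3g). \tag{4}$$
This proves (1). Summing, and counting the empty clique, gives (2).

**Equality.** A standard embedding gives equality for every $s$. Equality in (2) is equivalent to equality in (1) for every $s$. It remains to show that equality for $s=3$ forces the embedding to be standard.

Suppose that equality holds throughout (4) for $s=3$. Then $\nu(G)=3g$, and $\widetilde G$ is chordal and has the structure in Lemma 4 with $(w,t)=(\omega,\ell)$. Every edge of $\widetilde G$ lies in a triangle, and $k_3(G)=k_3(\widetilde G)$. Thus $G=\widetilde G$. Let $K$ be the initial $K_\omega$ in its construction.

We use a standard consequence of Euler's formula. Suppose that a connected graph with $p\ge4$ vertices and $3p-6+3g-j$ edges is embedded in $\Sigma$, where $j\in\{0,1\}$. Then the embedding is cellular, with $j$ faces of length four and all other faces triangles.

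Suppose that $\ell\ge4$. Let $v$ be the vertex joined, when added, to a clique $Q$ of size $\ell$. We claim that $Q\subseteq K$.

If not, the last-added vertex of $Q$ has only three earlier neighbours, so $\ell=4$. Then $Q\cup\{v\}$ induces a $K_5$ with at most three vertices in $K$. The embedding of $K$ has $j=1$. As $K$ has minimum degree at least two, its facial walks of length three or four are cycles, so its faces are discs bounded by cycles. The vertices of the $K_5$ outside $K$ are pairwise adjacent, so they and their incident edges lie in one such disc. Place that disc in the plane and draw the at most three remaining edges outside it. This embeds $K_5$ in the plane, a contradiction.

We may therefore add $v$ first. So, for every $\ell$, the graph $G$ is built from $H_g$ by adding vertices with exactly three earlier neighbours. The embedding of $H_g$ has $j=0$ and is triangular. Each later vertex lies in a face of the current triangulation and must be joined to its three corners. Hence the embedding is standard. ∎

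## 3. Triangulating dense graphs

We now prove Theorem 3. We build a sparse spanning surface in $G$ and cover most of the remaining edges by small closed surfaces. These are then joined to the spanning surface, one vertex at a time, using reserved edges. Gadgets set aside in advance absorb the unused reserved edges.

Using an absorber for all divisible subsets of a random reserve follows Delcourt and Postle [4]. Arranging gadgets along a bounded-degree template goes back to Montgomery [15]. We need no results from those papers. Besides Chernoff's inequality, we use two results.

* **(D1)** Two $n$-vertex graphs with maximum degrees $\Delta_1,\Delta_2$ can be placed edge-disjointly in $K_n$ if $2\Delta_1\Delta_2<n$ (Sauer and Spencer [18]).
* **(D2)** Let $F$ be a connected 4-colourable graph whose degrees have greatest common divisor $1$, and let $n$ be sufficiently large in terms of $F$. Every $n$-vertex graph $R$ with minimum degree at least $(1-10^{-5})n$ and $e(F)\mid e(R)$ has an edge-decomposition into copies of $F$. This is a special case of Glock, Kühn, Lo, Montgomery and Osthus [8, Corollary 1.6(i)].

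It is essential that the constant $10^{-5}$ does not depend on $F$.

Choose, in this order, a small constant $\beta>0$, a much smaller $\gamma>0$, a large odd integer $q$, and a large $n_0$. Constants in $O(\cdot)$ are absolute. We prove the theorem for $n\ge n_0$ and minimum degree at least $(1-\beta^2)n$. Then $\varepsilon=\min\{\beta^2,1/n_0\}$ works, since minimum degree at least $(1-\varepsilon)n$ forces $n\ge1/\varepsilon$. Write $V=V(G)$.

### 3.1 Two operations

A *triangulated surface* is a finite simplicial complex, possibly disconnected, in which every vertex link is a cycle. In this section its *faces* are its triangles.

A *layout* in a graph $\Gamma$ is a triangulated surface $T$ together with a homomorphism $\phi$ from its graph to $\Gamma$ that is injective on edges. The layout *uses* the edges in the image. Several vertices may have the same image.

**Tube.** Let $u_1u_3u_5$ and $u_2u_4u_6$ be disjoint faces, and suppose that no $u_iu_{i+1}$ is an edge (indices modulo $6$). Replace the two faces by the six faces $u_iu_{i+1}u_{i+2}$.

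This joins the two holes by an annulus and adds the six edges $u_iu_{i+1}$. It lowers $\chi$ by $2$ and preserves non-orientability. If the surface is oriented, we label the vertices so that $(u_1,u_3,u_5)$ and $(u_6,u_4,u_2)$ are positive. The orientation then extends over the annulus.

**Merge.** In a layout, let $x\ne y$ have the same image, and let $xab$ and $ycd$ be faces. Suppose that the images of $ac,ad,bc$ are unused edges of $\Gamma$. Delete the two faces, identify $x$ and $y$ to one vertex $v$, and add the faces
$$(v,a,d),\quad(a,c,d),\quad(a,b,c),\quad(v,c,b). \tag{5}$$

**Lemma 6.** *A merge produces a layout that uses exactly three more edges, namely the images of $ac,ad,bc$. It lowers $\chi$ by $2$ and preserves non-orientability. If $T$ is oriented with $(x,a,b)$ and $(y,c,d)$ positive, then the result has an orientation agreeing with that of $T$ on all surviving faces.*

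*Proof.* Since $\phi$ is an edge-injective homomorphism, $x$ and $y$ are nonadjacent and have no common neighbour, and $a,b,c,d$ have distinct images.

The disjoint links of $x$ and $y$ lose the edges $ab$ and $cd$. The edges $ad$ and $bc$ join the two resulting paths into one cycle, which is the link of $v$. Apart from the renaming of $x$ and $y$, the only other changes to links are these:

| Vertex | Link edge removed | Replacement path |
|---|---|---|
| $a$ | $vb$ | $v,d,c,b$ |
| $b$ | $va$ | $v,c,a$ |
| $c$ | $vd$ | $v,b,a,d$ |
| $d$ | $vc$ | $v,a,c$ |

The internal vertices of each path are new to that link. So all links are cycles. We lose one vertex and gain three edges and two faces, so $\chi$ drops by $2$.

The four faces in (5) are coherently oriented along $ad,ac,bc$. Up to reversal, this is their only coherent orientation. Their total oriented boundary equals that of $(v,a,b)$ and $(v,c,d)$. Thus an orientation of $T$ as in the statement passes to the result, and any orientation of the result gives one of $T$. ∎

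### 3.2 A spanning base

**Lemma 7.** *There is a connected triangulated surface $S$ on $V\cup\{z\}$, where $z$ is a new vertex of degree $\ell$, with the following properties. Here $B$ is the graph of $S$ with $z$ deleted.*

1. *$S$ is orientable if and only if $\Sigma$ is, and $\chi(S)\equiv\chi(\Sigma)\pmod2$.*
2. *$B\subseteq G$, and all degrees in $B$ lie between $\beta n/5$ and $500\beta n$.*
3. *Any two nonadjacent vertices of $B$ have $O(\beta^2n)$ common neighbours in $B$.*

*Proof.* Start with the disc whose faces are $\{i,i+1,i+2\}$ for $1\le i\le\ell-2$. Its boundary is an $\ell$-cycle. Add zero, one or two crosscaps, as property 1 requires, in the following way.

* If $\ell\ge10$, replace the triangulated pentagon on $\{1,\dots,5\}$ or on $\{6,\dots,10\}$ by the five-vertex Möbius band with the same boundary.
* If $\ell<10$, replace a face by the six-vertex projective plane with one face removed.

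Next choose a face $x_1x_2x_3$. For $i=1,2,\dots$, stack the face $x_ix_{i+1}x_{i+2}$ with a new vertex $x_{i+3}$, until there are $n$ vertices.

The resulting graph has maximum degree at most $13$. By (D1), applied with the complement of $G$, we may take it to be a spanning subgraph of $G$. Cone off the boundary with $z$. Property 1 now holds, and tubes preserve it.

We add tubes at random, writing $B$ for the current graph on $V$. Initially, call all faces avoiding $z$ *active*. Two active faces are *compatible* if they are disjoint and all nine pairs between them are edges of $G-E(B)$.

Perform $\lceil\beta n^2\rceil$ steps. In each step, choose a compatible pair uniformly at random and join it by a tube. The new faces $u_1u_2u_3$ and $u_4u_5u_6$ become active in place of the two deleted faces. Stop early if some degree in $B$ exceeds $500\beta n$.

The number of active faces containing a given vertex of $V$ never changes, and lies between $1$ and $13$. So the number $m$ of active faces satisfies $n/3\le m\le5n$. Before stopping, each active face is incompatible with at most $39(\beta^2+500\beta)n\le m/2$ active faces, itself included. Hence there are between $m^2/4$ and $m^2/2$ compatible pairs.

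Conditionally on the past, a step therefore involves a given vertex with probability between $1/(5n)$ and $156/n$. Each involvement raises its degree by $2$.

Call a step *dangerous* for a pair $v,c$ if one chosen face contains $v$ and the other contains a current neighbour of $c$, or vice versa. Its conditional probability is at most
$$\frac{2\cdot13^2\cdot500\beta n}{m^2/4}=O(\beta/n).$$

Compare these counts with binomial variables. Steps after an early stop are counted as failures for upper bounds and as successes for lower bounds. By Chernoff's inequality and a union bound, all of the following hold with probability $1-o(1)$.

* Each vertex is involved in at most $200\beta n$ steps, so there is no early stop.
* Each vertex is involved in at least $\beta n/10$ steps.
* Each pair has $O(\beta^2n)$ dangerous steps.

Property 2 follows. For property 3, let $v,c$ be nonadjacent at the end. No step adds both $vw$ and $cw$ for a vertex $w$, since $v$ and $c$ would then lie in the same chosen face. So only dangerous steps create common neighbours of $v$ and $c$, and each creates at most four. ∎

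Fix such an $S$, and orient it if it is orientable. Let $G^+$ be $G$ together with $z$ and its $\ell$ edges, and put $G'=G-E(B)$. By hypothesis,
$$e(G^+)=3\bigl(n+1-\chi(\Sigma)\bigr). \tag{6}$$
It suffices to triangulate $\Sigma$ with $G^+$ and then delete $z$.

### 3.3 Requests and reserved edges

A *request* is an ordered triangle $(v,c,d)$ of $G'$. An *option* for it is a face $(v,a,b)$ of $S$ such that $ac,ad,bc\in E(G')$. The face is listed in positive order if $S$ is oriented, and in an arbitrary fixed order starting at $v$ otherwise. We call $ac,ad,bc$ the *connecting edges* of the option.

Every request has a family of at least $\beta n/20$ options whose pairs $\{a,b\}$ are pairwise disjoint. Indeed, at least $\beta n/5-1$ faces at $v$ avoid $z$. By Lemma 7(3) and the minimum degree of $G$, only $O(\beta^2n)$ neighbours of $v$ in $B$ fail to be adjacent in $G'$ to both $c$ and $d$. Each such neighbour lies in two faces at $v$. The remaining faces correspond to edges of the link of $v$, and at least a third of them can be chosen to form a matching.

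Fix such a family for each request, and use only these options from now on. Different options for the same request have disjoint sets of connecting edges.

**Lemma 8.** *Fix $0<\eta\le1$ and let $n$ be large. Consider a list of requests in which each vertex occurs at most $\eta n$ times. Suppose that each request has at least $20\sqrt\eta\,n$ permitted options. Then we can choose a permitted option for each request so that the chosen faces are distinct, all connecting edges are distinct, and the connecting edges form a graph of maximum degree at most $6\sqrt\eta\,n$.*

*Proof.* Choose greedily. Call a vertex *full* once it has been chosen as $a$ or $b$ at least $\sqrt\eta\,n$ times, and never choose it in these roles again. There are at most $\eta n^2/3$ requests, so at most $\sqrt\eta\,n$ vertices become full.

Each vertex takes part, in any role, in at most $\eta n+\sqrt\eta\,n+1\le3\sqrt\eta\,n$ choices. Each choice gives it at most two connecting edges, which proves the degree bound.

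For the current request $(v,c,d)$, full vertices exclude at most $\sqrt\eta\,n$ options. Previously chosen faces containing $v$ exclude at most $3\sqrt\eta\,n$. Previous connecting edges at $c$ or $d$ exclude at most $12\sqrt\eta\,n$. So some permitted option remains. ∎

Independently place each edge of $G'$ in a set $X$ with probability $\gamma$, in a set $Y$ with probability $2\gamma$, and otherwise in neither. Independently colour each face of $S$ red or blue with equal probability. By Chernoff's inequality and a union bound over the at most $n^3$ requests, we can fix an outcome with these properties:

* **(P1)** $|X|\le|Y|$, and $X\cup Y$ has maximum degree at most $4\gamma n$.
* **(P2)** Every request has at least $\beta n/50$ red options.
* **(P3)** Every request has at least $\gamma^3\beta n/50$ blue options with all connecting edges in $X$.

A *marking* of an oriented triangulated surface or disc assigns to every vertex $y$ a face containing $y$, with distinct vertices receiving distinct faces. In a marked layout in $G'$, a vertex $y$ with positively ordered marked face $(y,c,d)$ gives the request $(\phi(y),\phi(c),\phi(d))$. An option for this request supplies the face and the three edges needed to merge $y$ into $S$.

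### 3.4 Absorbing gadgets

For $r\in\{3,4\}$, a *cap* on a cycle $x_1\dots x_r$ is the following disc. Cone the cycle from a new vertex $o$, and stack the face $ox_1x_2$ with a new vertex $p$. Mark the cap by
$$p\mapsto px_1x_2,\qquad o\mapsto pox_1,\qquad x_2\mapsto pox_2,\qquad x_{i+1}\mapsto ox_ix_{i+1}\quad(2\le i\le r),$$
where $x_{r+1}=x_1$.

Let $h=\{e_1,\dots,e_6\}$ be any six distinct edges, not necessarily disjoint. Construct a graph $W_h$ as follows. On new vertices, take six disjoint edges $e'_1,\dots,e'_6$ and a further disjoint hexagon with edges $e''_i=u_iu_{i+1}$. Then add fourteen cycles, each with its own cap:

* for each $i$, the 4-cycle $Q_i$ whose diagonals are $e_i$ and $e'_i$;
* for each $i$, the 4-cycle $Q'_i$ whose diagonals are $e'_i$ and $e''_i$;
* the triangles $u_1u_3u_5$ and $u_2u_4u_6$.

The edges of $W_h$ are the edges of the caps and the edges $e'_i,e''_i$. The caps are edge-disjoint and contain none of the edges $e_i,e'_i,e''_i$. There are $46$ new vertices, and every edge of $W_h$ has a new endpoint.

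Take abstract, vertex-disjoint copies of the fourteen caps. A cap on a 4-cycle can be closed to a sphere by adding either diagonal and the two triangles it determines. This gives two layouts.

* **Off.** Close $Q_i$ using $e'_i$, and close $Q'_i$ using $e''_i$. Close each triangular cap with one face. These fourteen spheres use exactly $E(W_h)$.
* **On.** Close $Q_i$ using $e_i$, and close $Q'_i$ using $e'_i$. Join the two triangular caps by the tube with edges $e''_1,\dots,e''_6$. These thirteen spheres use exactly $E(W_h)\cup h$.

Orient the spheres of the on layout. Each sphere of the off layout contains exactly one cap, and we orient it to agree with that cap. The two layouts then have the same vertices and the same oriented marked faces. **In particular, they give the same requests.**

By (P1), we can list $X\cup Y$ so that no two edges of $X$ are consecutive. Let $\mathcal H$ consist of all 6-element sets contained in eleven consecutive terms of this list. Each edge lies in $O(1)$ members of $\mathcal H$. Moreover:

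> **(A)** If $L\subseteq X$ and $6$ divides $|L\cup Y|$, then $L\cup Y$ can be partitioned into members of $\mathcal H$.

Indeed, successive elements of $L\cup Y$ are at distance at most two in the list, so we can take them six at a time.

We now embed all the graphs $W_h$, $h\in\mathcal H$, edge-disjointly in $G'-(X\cup Y)$, keeping the endpoints of the edges of $h$ fixed. By (P1), each vertex is such an endpoint for $O(\gamma n)$ gadgets, and there are $O(\gamma n^2)$ gadgets in all.

Embed the gadgets one at a time. Never choose as a new vertex one that has already been a new vertex in at least $\sqrt\gamma\,n$ gadgets. This forbids $O(\sqrt\gamma\,n)$ vertices, and ensures that each vertex lies in $O(\sqrt\gamma\,n)$ gadgets.

At every stage, each vertex is therefore joined by unused edges of $G'-(X\cup Y)$ to all but at most $n/100$ vertices. A gadget has at most $58$ vertices. So its new vertices can be chosen successively, each joined by unused edges to all earlier vertices of that gadget.

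Let $W$ be the union of the edge sets of the gadgets. It has maximum degree $O(\sqrt\gamma\,n)$, and each vertex occurs in $O(\sqrt\gamma\,n)$ gadget requests.

For these requests, permit the red options whose connecting edges avoid $X\cup Y\cup W$. By (P2), each request has at least $\beta n/50-O(\sqrt\gamma\,n)$ permitted options. Since $\gamma$ is small in terms of $\beta$, Lemma 8 applies with $\eta=O(\sqrt\gamma)$. Fix the resulting choices, and let $Z_1$ be their set of connecting edges. It has maximum degree $O(\gamma^{1/4}n)$.

### 3.5 Covering the bulk

We use the classical cyclic triangulation with graph $K_{q,q,q}$ (see [21]). Its vertices are $a_i,b_i,c_i$ for $i\in\mathbb Z_q$. Its oriented faces are
$$(a_i,b_j,c_k)\ \text{ for } i+j+k=0,\qquad (a_i,c_k,b_j)\ \text{ for } i+j+k=1.$$
Every link is a $2q$-cycle, and the orientations are coherent.

Since $q$ is odd, for each $t\in\{0,1,2\}$ the faces $a_ib_{i+t}c_{-2i-t}$, $i\in\mathbb Z_q$, partition the vertex set. Mark the $a$-vertices by the faces with $t=0$, the $b$-vertices by those with $t=1$, and the $c$-vertices by those with $t=2$. Each vertex lies in exactly three marked faces.

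The edge $a_0b_3$ lies in no marked face. Flip it, replacing it by $c_{-3}c_{-2}$. We obtain a marked, oriented triangulated surface. Its graph $F$ is 4-colourable and has $3q^2$ edges. Its degrees take the values $2q-1$, $2q$ and $2q+1$. So (D2) applies to $F$.

The graph
$$R=G'-(X\cup Y\cup W\cup Z_1)$$
has minimum degree at least
$$\bigl(1-\beta^2-500\beta-O(\gamma^{1/4})\bigr)n\ge(1-10^{-5})n.$$
Choose $X_0\subseteq X$ with $|X_0|<3q^2$ so that $3q^2$ divides $e(R)+|X_0|$. There are enough edges in $X$ by (P3). By (D2), the graph $R\cup X_0$ decomposes into copies of $F$. Regard each copy as a marked layout.

Each vertex lies in at most $n/(2q-1)$ copies, so it occurs in at most $2n/q$ of their requests. For these requests, permit the blue options with all connecting edges in $X\setminus X_0$. By (P3), the number permitted for each request is at least
$$\gamma^3\beta n/50-3q^2\ge20\sqrt{2/q}\;n.$$
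Apply Lemma 8 with $\eta=2/q$. Let $Z_2\subseteq X\setminus X_0$ be the resulting set of connecting edges, and put $L=X\setminus(X_0\cup Z_2)$. We have the partition
$$E(G^+)=E(S)\ \sqcup\ W\ \sqcup\ (E(R)\cup X_0)\ \sqcup\ Z_1\ \sqcup\ Z_2\ \sqcup\ (L\cup Y). \tag{7}$$

### 3.6 Assembly

Let $\mathcal M\subseteq\mathcal H$ be any family of pairwise disjoint subsets of $L\cup Y$. Take the disjoint union of

* the base $S$;
* the copies of $F$;
* the on layouts of the gadgets $W_h$ with $h\in\mathcal M$;
* the off layouts of all other gadgets.

By (7), this is a layout in $G^+$.

Merge each vertex $y$ outside $S$, in turn, with the vertex $\phi(y)$ of $S$. Use the marked face of $y$ and the option chosen for its request.

Each merge is legal. The marked faces are distinct. The chosen faces of $S$ are distinct, because the first application of Lemma 8 used red faces and the second used blue faces. So both required faces survive until their turn. The connecting edges are distinct and, by (7), otherwise unused.

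By Lemma 6, we obtain a triangulated surface $T_{\mathcal M}$ with vertex set $V\cup\{z\}$. It is connected, since its graph contains that of $S$. Its graph is $G^+$ minus the edges of $L\cup Y$ not covered by $\mathcal M$.

All the initial components other than $S$ are closed and orientable, so they have even Euler characteristic. By Lemmas 6 and 7, $T_{\mathcal M}$ is orientable exactly when $\Sigma$ is, and
$$\chi(T_{\mathcal M})\equiv\chi(\Sigma)\pmod 2.$$

First take $\mathcal M=\varnothing$. A triangulated surface $T$ with $n+1$ vertices has $3(n+1-\chi(T))$ edges. So (6) gives
$$|L\cup Y|=3\bigl(\chi(T_\varnothing)-\chi(\Sigma)\bigr)\equiv0\pmod6.$$

By (A), we may now take $\mathcal M$ to be a partition of $L\cup Y$. The graph of $T_{\mathcal M}$ is then exactly $G^+$, and (6) gives $\chi(T_{\mathcal M})=\chi(\Sigma)$. By the classification of surfaces, $T_{\mathcal M}$ is homeomorphic to $\Sigma$. Deleting $z$ proves Theorem 3. ∎

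## 4. The exact maximum and its consequences

**Proof of Theorem 2.** The definition of $\omega$ and $\ell$ gives
$$e(K_\omega)=3\omega-3-\ell+3g.$$
For large $g$ we have $\omega\ge1/\varepsilon$, so Theorem 3 applies to $K_\omega$. If $\ell=3$, the resulting embedding is triangular. Otherwise, insert a vertex in the $\ell$-gonal face and join it to all $\ell$ corners.

In both cases $H_g$ triangulates $\Sigma$. Stacking gives standard embeddings of every order $n>\omega$, and Theorem 1 completes the proof. ∎

In particular, for $n>\omega$ and $g\to\infty$, the maximum numbers of triangles and of copies of $K_4$ are
$$3n+(\sqrt6+o(1))g^{3/2}\qquad\text{and}\qquad n+(\tfrac32+o(1))g^2.$$

We finish with the conjectures of [5] and [10]. In the equality statements of [5], "splitting triangles" must be read as splitting *facial* triangles, which is stacking. Splitting a non-facial triangle can destroy cliques. For example, splitting a vertex of the toroidal $K_7$ into two vertices of degree five leaves $100$ cliques, whereas stacking gives $136$.

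**The constant $5/2$ becomes $3/2$, which is optimal.** Since $\ell\le\omega-1$, Theorem 1 gives, for every surface,
$$k(G)\le8(n-\omega-1)+\tfrac32\,2^\omega.$$
If $\omega\equiv1\pmod3$, then $g=\frac13\bigl(\binom{\omega-2}2-1\bigr)$ is an integer and has $\ell=\omega-1$. By Theorem 2, the bound is attained for infinitely many surfaces. So Conjecture 1 of [5], which proposed the bound $8n+2^\omega+o(2^\omega)$, is false. (Its failure also follows from the classical triangular embeddings of $K_{12j+5}$ minus an edge [17].)

**Conjectures 2 and 3 of [5] hold for every surface.** These concern the case where $K_\omega$ triangulates $\Sigma$. Then $\ell=3$, and Theorem 1 gives $k(G)\le8(n-\omega)+2^\omega$. Equality holds exactly for the triangulations obtained from $K_\omega$ by stacking.

**Conjecture 4 of [5] holds for every surface.** Put $x=(7+\sqrt{1+24g})/2$. The conjecture states that
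$$k(G)\le8(n-x)+2^x,$$
with equality only in the case just described. Graphs with $n\le3$ are trivial to check (on the sphere, [5] assumes $n\ge3$), so let $n\ge4$.

If $\ell=3$, then $x=\omega$ and this is Theorem 1. Otherwise put $p=\omega-3$, $r=\ell-3$ and $\theta=x-\omega\in(0,1)$. Then $p\ge4$ and $r\le p-1$. From $(x-3)(x-4)=6g$ we get
$$r=\tfrac12\theta(2p-1+\theta)\le\theta p.$$
By convexity,
$$2^r-1\le\frac r{p-1}(2^{p-1}-1)\le\tfrac43\theta(2^{p-1}-1).$$
Hence
$$2^r-1+\theta<\tfrac23\,\theta\,2^p<\theta\,2^p\ln2\le2^p(2^\theta-1).$$
Multiplying by $8$ shows that the right-hand side of (2) is strictly less than $8(n-x)+2^x$.

**Conjectures 5 and 6 of [5] hold for $g\ge g_0$.** They assert that irreducible triangulations maximising $k(G)-8|V(G)|$ contain $K_\omega$ and have the fewest possible vertices.

By Theorems 1 and 2, every maximiser is standard. A stacked vertex of degree three is incident with a contractible edge, so an irreducible maximiser has graph $H_g$. This graph contains $K_\omega$. It has the fewest possible vertices, because a triangulation of $\Sigma$ with $m$ vertices satisfies $3g\le\binom{m-3}2$.

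**Conjectures 6.10–6.12 of [10] hold for $g\ge g_0$ and $n\ge3$.** They assert that the maximum of $k$ is the sum of the maxima of the $k_s$, that a maximiser of $k$ maximises every $k_s$, and that a maximiser of $k_3$ maximises $k$.

For $n>\omega$, all three follow from Theorems 1 and 2. For $3\le n\le\omega$, the graph $K_n$ maximises every $k_s$ and is the unique maximiser of both $k$ and $k_3$.

## References

1. A. Aramova, J. Herzog and T. Hibi, Shifting operations and graded Betti numbers, *J. Algebraic Combin.* 12 (2000).
2. J. Cruickshank, B. Jackson, T. Jordán and S. Tanigawa, Rigidity of graphs and frameworks: a matroid theoretic approach, arXiv:2508.11636.
3. J. Cruickshank, B. Jackson and S. Tanigawa, Global rigidity of triangulated manifolds, arXiv:2204.02503.
4. M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, preprint, 2024.
5. V. Dujmović, G. Fijavž, G. Joret, T. Sulanke and D. R. Wood, On the maximum number of cliques in a graph embedded in a surface, *European J. Combin.* 32 (2011), 1244–1252; arXiv:0906.4142.
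6. A. Fogelsanger, *The generic rigidity of minimal cycles*, PhD thesis, Cornell University, 1988.
7. R. Fröberg, On Stanley–Reisner rings, *Banach Center Publ.* 26 (1990).
8. S. Glock, D. Kühn, A. Lo, R. Montgomery and D. Osthus, On the decomposition threshold of a given graph, *J. Combin. Theory Ser. B* 139 (2019); arXiv:1603.04724.
9. M. Green, Generic initial ideals, in *Six Lectures on Commutative Algebra*, Birkhäuser, 1998.
10. T. Huynh, G. Joret and D. R. Wood, Subgraph densities in a surface, *Combin. Probab. Comput.* 31 (2022), 812–839; arXiv:2003.13777.
11. M. Jungerman and G. Ringel, Minimal triangulations on orientable surfaces, *Acta Math.* 145 (1980), 121–154.
12. G. Kalai, Algebraic shifting, *Adv. Stud. Pure Math.* 33 (2002).
13. C. W. Lee, Generalized stress and motions, in *Polytopes: Abstract, Convex and Computational*, Kluwer, 1994.
14. B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.
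15. R. Montgomery, Spanning trees in random graphs, *Adv. Math.* 356 (2019).
16. E. Nevo, On embeddability and stresses of graphs, *Combinatorica* 27 (2007); arXiv:math/0411009.
17. G. Ringel, *Map Color Theorem*, Springer, 1974.
18. N. Sauer and J. Spencer, Edge disjoint placement of graphs, *J. Combin. Theory Ser. B* 25 (1978).
19. T. Sun, Face distributions of embeddings of complete graphs, arXiv:1708.02092.
20. T. Sun, Genus embeddings of complete graphs minus a matching, arXiv:2412.16606.
21. A. T. White, The genus of the complete tripartite graph $K_{mn,n,n}$, *J. Combin. Theory* 7 (1969).
22. D. R. Wood, On the maximum number of cliques in a graph, *Graphs Combin.* 23 (2007), 337–352.
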